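\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{On Riemannian 3-manifolds\\ without contact eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An eigenform of the curl operator is a contact form exactly when it has no zeros. It has been an open question whether every closed oriented Riemannian 3-manifold carries such an eigenform. We show that the answer is negative. The proof uses the correspondence between circle-invariant eigenforms and nodal lines on a surface, for a circle action which is defined only up to sign. In this setting a nodal line which reaches the boundary produces a zero, and a closed nodal line produces an overtwisted disc. We obtain a metric for which every eigenform vanishes somewhere, and a metric for which contact eigenforms exist but none of them is tight. We also find counterexamples arbitrarily close to hyperbolic metrics.
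\end{abstract}

\begin{center}
\small {\bf keywords}: curl eigenfields, nodal lines, contact structures, circle actions.
\end{center}

\section{Introduction.}

\subsection{The existence problem.}
Let an ideal fluid fill a closed oriented Riemannian 3-manifold $(M,g)$, and let $\alpha$ be the 1-form dual to its velocity. A distinguished family of steady flows is given by the solutions of
\begin{equation}\label{eq:curl}
  \ast d\alpha=\lambda\,\alpha,\qquad \lambda\in\R\setminus\{0\}.
\end{equation}
We call the nonzero solutions \emph{eigenforms}. They satisfy $\alpha\wedge d\alpha=\lambda|\alpha|^2\ast 1$, so an eigenform without zeros is a contact form. We then call it a \emph{contact eigenform}. Through this identity J.~Etnyre and R.~Ghrist \cite{EG} brought contact topology to bear on steady fluids.

Every contact form solves \eqref{eq:curl} for some metric \cite{CH}. In hydrodynamics, however, the metric is given in advance, and one faces the following question. It is described as widely open by D.~Peralta-Salas and R.~Slobodeanu in the introduction to \cite{PS}.

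\begin{problem}\label{pr:exist}
Does every closed oriented Riemannian 3-manifold carry an eigenform without zeros?
\end{problem}

The same authors ask which contact structures, tight or overtwisted, occur when such eigenforms do exist. A basic instance of this is the following.

\begin{problem}\label{pr:tight}
Suppose that $M$ admits tight contact structures of both signs, and that $(M,g)$ has a contact eigenform. Must some eigenform of $g$ be tight?
\end{problem}

Earlier work gives existence for special metrics. R.~Komendarczyk \cite{K} observed that a Laplace eigenfunction on a surface $\Sigma$ lifts to an eigenform on $\Sigma\times\R$. The lift is a contact form when the nodal set is regular, and the nodal lines are then its dividing curves. He related overtwistedness to Payne's question \cite{Pa} about closed nodal lines. In \cite{GK} this led to an overtwisted eigenform of least energy. Explicit tight and overtwisted eigenforms of the round sphere and the flat torus are constructed in \cite{PS}. For a generic metric the zeros of an eigenform, if there are any, are nondegenerate \cite{EP}, and the contact topology of such forms is studied in \cite{CK}. None of these results excludes contact eigenforms for any metric. To do so one has to control the whole spectrum at once.

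We answer both problems in the negative.
\begin{itemize}
\item On $L(5,2)\,\#\,2(S^1\times S^2)$ there is a smooth metric for which every eigenform has a zero (Theorem \ref{th:zeros}).
\item On $L(5,2)\,\#\,(S^1\times S^2)$ there is a smooth metric which has contact eigenforms, all of them overtwisted (Theorem \ref{th:ot}).
\item For every $m$ there are metrics, arbitrarily close to the metric of a closed hyperbolic manifold, for which every eigenform has at least $m$ zeros (Theorem \ref{th:hyp}).
\end{itemize}

For the first two results we take the correspondence of \cite{K} and make it govern all eigenforms. We use a circle action with a circle of fixed points and one exceptional orbit. These two features force every non-invariant mode to vanish along a curve. The invariant modes are functions on the orbit surface, and Payne's alternative reappears for them. If the nodal set meets the boundary, the eigenform has a zero. If it consists of regular closed curves, the eigenform is overtwisted. The remaining danger is a ground state with no nodal set at all. We remove it by taking a non-orientable orbit surface, so that the action and the functions are defined only up to sign.

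The idea of controlling a whole eigenbasis through the weights of a circle action, for a generic invariant metric, is due to J.~Jung and S.~Zelditch \cite{JZ}, who used it to count nodal domains of functions. Our genericity statement follows the line of \cite{U,Ze,EP}.

\subsection{Outline and terminology.}
Section \ref{sec:nodal} relates the zeros and the contact type of invariant eigenforms to nodal lines. In Section \ref{sec:main} we define the manifolds, separate the spectra of the different symmetry types, and prove the three theorems. Section \ref{sec:concl} lists some remaining questions.

All 3-manifolds are closed, connected and oriented, except for the pieces from which they are built. All data are smooth, and spaces of metrics carry the $C^\infty$-topology. A contact structure $\xi$ is \emph{overtwisted} if some embedded disc has its boundary tangent to $\xi$ and is transverse to $\xi$ along that boundary. Otherwise it is \emph{tight}. We apply these words to contact structures of either sign, and to their contact forms.

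A solution of \eqref{eq:curl} is coclosed, so $\Delta\alpha=\lambda^2\alpha$. By Aronszajn's theorem \cite{A} it vanishes identically if it vanishes on a nonempty open set. We also use the following observation twice.

\begin{lemma}\label{le:multiple}
Let $\alpha$ solve \eqref{eq:curl} and have no zeros on a connected open set. If $h$ is a real function and $h\alpha$ solves \eqref{eq:curl} there with the same $\lambda$, then $h$ is constant.
\end{lemma}
\begin{proof}
We have $dh\wedge\alpha=0$, so $dh=\kappa\alpha$ for a function $\kappa$. Then $0=\alpha\wedge d(\kappa\alpha)=\kappa\,\alpha\wedge d\alpha$, and hence $\kappa=0$.
\end{proof}

\section{Invariant eigenforms and their nodal lines.}\label{sec:nodal}

\subsection{Circle actions defined up to sign.}
\begin{definition}
A \emph{twisted circle action} on $M$ is an open cover together with an action $\phi_t$, $t\in\R/2\pi\Z$, on each member. The overlaps are required to be invariant, and the generating vector fields to agree on them up to a locally constant sign. We write $\pm V$ for the generator. A tensor is \emph{invariant} if its Lie derivative along $V$ is zero.
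\end{definition}

For coprime integers $a,b$, let $T_{a,b}$ be the solid torus $D^2\times S^1$ with coordinates $(re^{i\varphi},\theta)$ and the action generated by
\[
  V=a\,\partial_\varphi+b\,\partial_\theta .
\]
The action is free away from the core $\{r=0\}$. The core of $T_{1,0}$ consists of fixed points, and we call it an \emph{axis}. The core of $T_{2,5}$ is an orbit with isotropy group $\Z/5$, and we call it an \emph{exceptional orbit}.

In this section we assume that the action is free outside finitely many solid tori of these two types. The orbit space $\Sigma$ is then a compact surface. Its boundary circles are the axes, and the exceptional orbits are interior cone points. Since $M$ is oriented, a choice of sign for $V$ amounts to a local orientation of $\Sigma$.

For any tensor $T$ we set
\[
  P_0T=\frac1{2\pi}\int_0^{2\pi}\phi_t^*T\,dt,\qquad
  P_nT=\frac1{\pi}\int_0^{2\pi}\cos(nt)\,\phi_t^*T\,dt\quad(n\ge1).
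\]
These expressions do not change when $V$ is replaced by $-V$, so they are defined on all of $M$. On forms, the $P_n$ commute with $d$ and with the Hodge star of any invariant metric. For such a metric they are mutually orthogonal projections in $L^2$, with sum the identity. We say that $\alpha$ has \emph{weight} $n$ if $P_n\alpha=\alpha$. For $n\ge1$ and a local choice of $V$, such a form is the real part of
\begin{equation}\label{eq:Z}
  Z=\alpha-\frac{i}{n}\,\Lie_V\alpha,\qquad\text{and}\qquad \phi_t^*Z=e^{int}Z .
\end{equation}

\begin{lemma}\label{le:weights}
A 1-form of weight $n\ge2$ vanishes along every axis. A 1-form of weight $1$ vanishes along every exceptional orbit.
\end{lemma}
\begin{proof}
Suppose that $\phi_t(p)=p$ and $Z_p\neq0$. By \eqref{eq:Z}, $e^{int}$ is an eigenvalue of $d\phi_t$ at $p$. On an axis the eigenvalues are $1$ and $e^{\pm it}$. Taking $t/\pi$ irrational excludes $n\ge2$. On an exceptional orbit we take $t=2\pi/5$. The eigenvalues are then $1$ and $e^{\pm4\pi i/5}$, which excludes $n=1$.
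\end{proof}

\subsection{Nodal lines, zeros and overtwisted discs.}
Fix an invariant metric and an eigenform $\alpha$ of weight $0$. Put
\[
  f=\alpha(V),\qquad \rho=|V|,\qquad u=f/\rho^2 .
\]
The function $\rho$ descends to $\Sigma$. The functions $f$ and $u$ descend to $\Sigma\setminus\partial\Sigma$, up to a sign which changes with the local orientation.

Over the free orbits write $g=\rho^2\vartheta^2+g_\Sigma$ with $\vartheta(V)=1$. Orient $\Sigma$ locally so that $\ast1=\rho\,\vartheta\wedge\mu$, where $\mu$ is the area form of $g_\Sigma$, and write $d\vartheta=F\mu$. The next lemma extends the calculation in \cite[Section 2]{K}, which is the case $\rho=1$, $F=0$, $\partial\Sigma=\emptyset$.

\begin{lemma}\label{le:nodal}
\begin{itemize}
\item[(i)] Over the free orbits we have
\begin{equation}\label{eq:lift}
  \alpha=f\,\vartheta-\frac1{\lambda\rho}\ast_\Sigma df,\qquad
  -\operatorname{div}_\Sigma\bigl(\rho^{-1}\nabla f\bigr)=\lambda\bigl(\lambda\rho^{-1}-F\bigr)f .
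\end{equation}
In particular, $\alpha$ vanishes on a free orbit if and only if $f=0$ and $df=0$ there.
\item[(ii)] On an exceptional orbit, $\alpha$ vanishes if and only if $f=0$.
\item[(iii)] The function $u$ extends continuously to $\partial\Sigma$. At a point of an axis, $\alpha$ vanishes if and only if $u=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $\alpha=f\vartheta+\beta$ with $\beta$ a 1-form on $\Sigma$. We have $\ast\vartheta=\mu/\rho$ and $\ast\beta=-\rho\,\vartheta\wedge\ast_\Sigma\beta$. Thus \eqref{eq:curl} reads
\[
  df\wedge\vartheta+fF\mu+d\beta=\lambda f\rho^{-1}\mu-\lambda\rho\,\vartheta\wedge\ast_\Sigma\beta .
\]
The terms containing $\vartheta$ give $df=\lambda\rho\ast_\Sigma\beta$. The others give $d\beta=(\lambda\rho^{-1}-F)f\mu$. Together they give \eqref{eq:lift}.

(ii) The isotropy group acts on the normal plane of the orbit by nontrivial rotations, so $\alpha$ annihilates this plane. The tangent line is spanned by $V$.

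(iii) Take positively oriented Fermi coordinates $(x,y,s)$ along the axis in which $V=x\partial_y-y\partial_x$, and let $r^2=x^2+y^2$. By invariance, $\alpha=h(s)\,ds$ at the points of the axis. Hence $d\alpha(\partial_x,\partial_y)=\lambda h(s)$ there. Let $D_{r,s}$ be the normal disc of radius $r$. By Stokes' theorem,
\[
  f=\frac1{2\pi}\int_{\partial D_{r,s}}\alpha=\frac1{2\pi}\int_{D_{r,s}}d\alpha
   =\frac{\lambda h(s)}{2}\,r^2+O(r^3).
\]
Since $\rho^2=r^2+O(r^3)$, the function $u$ extends with boundary value $\lambda h(s)/2$.
\end{proof}

Thus $f$ solves a Dirichlet problem on $\Sigma$. We define the \emph{nodal set} of $\alpha$ to be
\[
  \Xi(\alpha)=\{u=0\}\subset\Sigma .
\]
By Lemma \ref{le:nodal}, $\alpha$ is a contact form exactly when $\Xi(\alpha)$ is a union of regular closed curves which avoid the boundary and the cone points. This union may be empty. The following lemma rests on the same geometry as the Lutz twist (compare \cite{L}).

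\begin{lemma}\label{le:ot}
If $\Sigma$ is non-orientable and $\partial\Sigma\neq\emptyset$, then every contact eigenform of weight $0$ is overtwisted.
\end{lemma}
\begin{proof}
If $\Xi(\alpha)$ were empty, the condition $u>0$ would select a sign for $V$ everywhere and would orient $\Sigma$. So there is a point $q\in\Xi(\alpha)$. It corresponds to a free orbit $K$, and $df\ne0$ at $q$.

Choose a smooth embedded arc from $\partial\Sigma$ to $q$ which avoids the cone points and meets $\partial\Sigma$ only at its initial point. Let it begin as the projection of a geodesic normal to an axis, and let it arrive at $q$ in a direction not parallel to $\nabla f$. Its preimage in $M$ is a smooth embedded disc $D$ with $\partial D=K$.

By \eqref{eq:lift}, the plane field $\ker\alpha$ is spanned along $K$ by $V$ and the horizontal lift of $\nabla f$. Therefore $K$ is tangent to $\ker\alpha$, and $D$ is transverse to $\ker\alpha$ along $K$.
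\end{proof}

\section{Metrics without contact or tight eigenforms.}\label{sec:main}
The purpose of this section is to prove the following three results.

\begin{theorem}\label{th:zeros}
The manifold $L(5,2)\,\#\,(S^1\times S^2)\,\#\,(S^1\times S^2)$ carries a smooth Riemannian metric for which every eigenform has a zero.
\end{theorem}

\begin{theorem}\label{th:ot}
The manifold $L(5,2)\,\#\,(S^1\times S^2)$ carries a smooth Riemannian metric which has a contact eigenform, and for which every contact eigenform is overtwisted.
\end{theorem}

\begin{theorem}\label{th:hyp}
For every $m\ge1$ there is a closed oriented hyperbolic 3-manifold $(M,g_0)$ such that every neighborhood of $g_0$ contains a metric all of whose eigenforms have at least $m$ zeros. Moreover, for any closed oriented 3-manifold $N$, the connected sum of $M$ with eight copies of $N$ carries a metric all of whose eigenforms have at least $m$ zeros.
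\end{theorem}

\begin{remark}
Theorem \ref{th:zeros} remains true if one admits $\lambda=0$ in \eqref{eq:curl}. A closed manifold with a nowhere zero closed 1-form fibers over the circle \cite{T}, and our manifold does not, since it is not prime. The manifold in Theorem \ref{th:ot} has tight contact structures of both signs, because lens spaces and $S^1\times S^2$ are Stein fillable with either orientation, and so are their connected sums.
\end{remark}

\subsection{Definition of $M_1$ and $M_2$.}
Let $S^2\subset\R^3$ be the unit sphere, and put
\[
  Y=\bigl(S^2\times\R/2\pi\Z\bigr)\big/\,(x,t)\sim(-x,-t).
\]
The identification is free and preserves the orientation. The field $\pm\partial_t$ defines a free twisted circle action on $Y$ with orbit surface $\R P^2$.

Given $q\in\R P^2$, identify the preimage of a small disc around $q$ with $D^2\times S^1$, with polar coordinates $(r,\psi)$ on the disc and $V=\partial_t$. An \emph{$(a,b)$-surgery} at $q$ replaces this solid torus by $T_{a,b}$. The collars are glued by a map which preserves $r$ and the orientation, is linear in the two angles, and sends $a\partial_\varphi+b\partial_\theta$ to $\partial_t$. The result again has a twisted circle action.

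The manifold $M_1$ is obtained from $Y$ by three surgeries:
\begin{itemize}
\item a $(1,0)$-surgery at the pole $[0:0:1]$, which creates an axis $C_0$;
\item a $(1,0)$-surgery at $[1:0:0]$, which creates an axis $C_1$;
\item a $(2,5)$-surgery at $[0:1:0]$.
\end{itemize}
Here we use round discs, and at the last two points we measure $\psi$ from the equator $\{x_3=0\}$.

Consider the involution $\tau(x_1,x_2,x_3,t)=(-x_1,-x_2,x_3,t)$ of $Y$. It preserves the orientation and $\pm V$. Near the pole it is $(\psi,t)\mapsto(\psi+\pi,t)$, so it extends over the new solid torus as a translation in $(\varphi,\theta)$. Near the equator we have $\tau(x,t)\sim(x_1,x_2,-x_3,-t)$. Thus at the other two points $\tau$ is $(\psi,t)\mapsto(-\psi,-t)$, and it extends as $(\varphi,\theta)\mapsto(-\varphi,-\theta)$. We obtain an orientation preserving involution $\tau$ of $M_1$ with the following properties.
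\begin{itemize}
\item[(a)] It maps $C_0$ to itself, and $\tau_*V=V$ near $C_0$.
\item[(b)] It has a fixed point on $C_1$, and $\tau_*V=-V$ near $C_1$.
\end{itemize}

The manifold $M_2$ is obtained from $Y$ by one $(1,0)$-surgery and one $(2,5)$-surgery, at two points of the open hemisphere $\{x_3>0\}$. We fix the coordinates for these surgeries in Section \ref{sec:proofot}.

It remains to identify the two manifolds. The orbit surface of $M_2$ is a M\"obius band with one cone point. That of $M_1$ is the same surface with one more hole. Over a properly embedded non-separating arc, normal to the boundary and missing the cone point, lies a non-separating 2-sphere. Cutting along this sphere and capping with two balls, on which the circle acts by rotations, removes a summand $S^1\times S^2$. After one cut for $M_2$, or two for $M_1$, the orbit surface is a disc with one cone point. The manifold is then $T_{1,0}\cup T_{2,5}$, with the meridian of $T_{1,0}$ glued to the curve $(2,5)$. This is $L(5,2)$. Hence $M_1$ and $M_2$ are the manifolds of Theorems \ref{th:zeros} and \ref{th:ot}.

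\subsection{Separation of the spectra.}
An eigenform could be a sum of pieces of different symmetry types whose zeros lie in different places. We now show that this does not happen for a generic symmetric metric.

Let $M$ have a twisted circle action, where we now also allow $V=0$. Let $G\cong(\Z/2)^k$, $k\ge0$, act on $M$ preserving the orientation and $\pm V$. Then $G$ commutes with every $P_n$. Denote by $\mathcal G$ the space of invariant metrics which are also preserved by $G$. Averaging shows that $\mathcal G$ is nonempty. It is open in a Fr\'echet space, so it is a Baire space.

By a \emph{sector} we mean one of the following spaces of forms:
\begin{itemize}
\item the forms of weight $n$, for a given $n\ge1$;
\item the forms of weight $0$ with $\gamma^*\alpha=\chi(\gamma)\alpha$ for all $\gamma\in G$, for a given character $\chi:G\to\{\pm1\}$.
\end{itemize}
For $g\in\mathcal G$, each eigenspace of \eqref{eq:curl} is the direct sum of its intersections with the sectors.

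\begin{proposition}\label{pr:generic}
For all $g$ in a residual subset of $\mathcal G$, every eigenspace of \eqref{eq:curl} is contained in a single sector.
\end{proposition}

We first recall the perturbation theory that we need. On the $L^2$-closure of the exact 2-forms, a space which does not depend on the metric, consider the symmetric bilinear forms
\[
  E_g(\omega,\omega')=\int_M\omega\wedge\ast\omega',\qquad
  H(d\eta,\omega')=\int_M\eta\wedge\omega' .
\]
The first is an inner product. The second is compact and independent of $g$. The map $\alpha\mapsto\omega=d\alpha=\lambda\ast\alpha$ identifies the solutions of \eqref{eq:curl} with those of $E_g(\omega,\cdot)=\lambda H(\omega,\cdot)$. For $g\in\mathcal G$ the sectors are orthogonal for both forms. By the min-max principle, the $j$-th positive and the $j$-th negative eigenvalue in each sector are continuous functions of $g$.

In dimension three the map $g\mapsto R_g$, where $R_g(\omega,\omega')=\omega\wedge\ast\omega'$, is a bijection from metrics onto positive definite $\Lambda^3$-valued symmetric bilinear forms on $\Lambda^2$. Indeed, in coordinates $R_g=g/\sqrt{\det g}$. Let $B$ be any $\Lambda^3$-valued symmetric bilinear form on $\Lambda^2$ which is invariant and preserved by $G$. For small $s$, the equation $R_{g_s}=R_g+sB$ defines metrics $g_s\in\mathcal G$. By the Rellich--Kato theorem \cite[Chapter VII]{Ka}, an eigenvalue $\lambda$ of $g$ splits into analytic branches, and
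\begin{equation}\label{eq:variation}
\begin{gathered}
  \text{their derivatives at $s=0$ are $\lambda$ times the eigenvalues of}\\
  \textstyle\int_M B(\omega,\omega)\ \text{ relative to $E_g$ on the $\lambda$-eigenspace.}
\end{gathered}
\end{equation}
The same holds within each sector.

\begin{proof}[Proof of Proposition \ref{pr:generic}]
Fix two different sectors and an integer $\Lambda$. Let $c(g)$ be the number of pairs, formed by an eigenvalue of the first sector and one of the second, which coincide and lie in $[-\Lambda,\Lambda]$. Eigenvalues are counted with multiplicity. By continuity, every pair which is counted for a metric close to $g$ is also counted for $g$. Thus $\{c=0\}$ is open. By Baire's theorem it suffices to prove that this set is dense.

Take a nonempty open subset of $\mathcal G$ and a metric $g$ which minimizes $c$ on it. Suppose that $c(g)>0$, and let $\lambda\in[-\Lambda,\Lambda]$ be a common eigenvalue. By minimality, all the branches issuing from $\lambda$ in the two sectors stay equal under every small perturbation in $\mathcal G$.

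Choose $\lambda$-eigenforms $\alpha$ and $\alpha'$ of equal $L^2$-norm, one in each sector. Since $G$ acts on the eigenspaces in each sector, we may assume that each of the two forms transforms by a character of $G$. By \eqref{eq:variation},
\[
  \int_M B(\ast\alpha,\ast\alpha)=\int_M B(\ast\alpha',\ast\alpha')
\]
for every $B$ as above. We apply this to the average, over the circle and over $G$, of an arbitrary $B$. The tensors $\alpha\otimes\alpha$ and $\alpha'\otimes\alpha'$ are preserved by $G$, so we obtain the pointwise identity
\begin{equation}\label{eq:tensor}
  P_0(\alpha\otimes\alpha)=P_0(\alpha'\otimes\alpha').
\end{equation}
Let $n\ge n'$ be the weights of $\alpha$ and $\alpha'$. We consider two cases.

\smallskip
\emph{Case $1^\circ$: $n=0$.} Here \eqref{eq:tensor} says that $\alpha\otimes\alpha=\alpha'\otimes\alpha'$. On a small ball where $\alpha\neq0$ we get $\alpha'=\pm\alpha$ with a constant sign. By unique continuation this holds on all of $M$. That is impossible, because the sectors are different.

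\smallskip
\emph{Case $2^\circ$: $n\ge1$.} On a small ball where $\alpha\ne0$, choose a sign for $V$ and write $Z=\alpha+i\beta$ as in \eqref{eq:Z}. Then $\beta$ also solves \eqref{eq:curl}, and
\[
  P_0(\alpha\otimes\alpha)=\tfrac12(\alpha\otimes\alpha+\beta\otimes\beta).
\]
If $\beta$ were a multiple of $\alpha$ throughout the ball, Lemma \ref{le:multiple} would give $\beta=h\alpha$ with $h$ constant. Then $\Lie_V\alpha=-nh\alpha$, which contradicts $\Lie_V^2\alpha=-n^2\alpha$. After shrinking the ball, we may therefore assume that $\alpha$ and $\beta$ are pointwise independent.

The left side of \eqref{eq:tensor} now has rank two, so $n'\ge1$. Let $Z'=\alpha'+i\beta'$ be the complex form associated with $\alpha'$. By \eqref{eq:tensor}, the pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ differ by a smooth field of orthogonal matrices. Hence
\[
  Z'=e^{i\Phi}Z\qquad\text{or}\qquad Z'=e^{i\Phi}\overline Z
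\]
for a real function $\Phi$. All of $Z$, $\overline Z$, $Z'$ solve \eqref{eq:curl} with the same $\lambda$. It follows that $d\Phi\wedge\alpha=d\Phi\wedge\beta=0$, so $\Phi$ is constant. Applying $\Lie_V$ gives $n'=\pm n$, and hence $n'=n$. Again this is impossible, because the sectors are different.

\smallskip
We conclude that $c(g)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:zeros}.}
We apply Proposition \ref{pr:generic} to $M_1$ with $G=\{1,\tau\}$, and take $g$ in the residual set. Every eigenform $\alpha$ lies in one sector. If its weight is positive, it has a zero by Lemma \ref{le:weights}.

Suppose that the weight is $0$. Then $\tau^*\alpha=\pm\alpha$. By Lemma \ref{le:nodal}(iii), it suffices to show that $\Xi(\alpha)$ meets $\partial\Sigma$.

If $\tau^*\alpha=\alpha$, then (b) gives $u\circ\tau=-u$ near $C_1$. So $u$ vanishes at the fixed point of $\tau$ on $C_1$.

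If $\tau^*\alpha=-\alpha$, then (a) gives $u\circ\tau=-u$ near $C_0$. Since $C_0$ is connected and is preserved by $\tau$, the continuous function $u$ has a zero on $C_0$. \qed

\subsection{Proof of Theorem \ref{th:ot}.}\label{sec:proofot}
We apply Proposition \ref{pr:generic} to $M_2$ with $G$ trivial. For $g$ in the residual set, a contact eigenform has weight $0$ by Lemma \ref{le:weights}. It is then overtwisted by Lemma \ref{le:ot}. The theorem therefore follows from the next statement.

\begin{lemma}
There is a nonempty open set of invariant metrics on $M_2$ each of which has a contact eigenform.
\end{lemma}
\begin{proof}
We first construct an invariant contact form, by the method of Lutz and Martinet \cite{L,M}. The form
\[
  \alpha_0=x_3\,dt+x_1\,dx_2-x_2\,dx_1
\]
descends to $Y$. It satisfies $\alpha_0\wedge d\alpha_0=(1+x_3^2)\,dt\wedge\mu$, where $\mu$ is the area form of $S^2$. We orient $Y$ by this volume form.

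Over $\{x_3>0\}$ we have $\alpha_0=x_3(dt+\eta)$, where $\eta$ is a 1-form on the base and $d\eta$ is an area form. Near each of the two surgery points, choose polar coordinates with $d\eta=d(r^2d\psi)$. After adding a function on the base to $t$, we have $\alpha_0=x_3(dt+r^2d\psi)$. Multiplying $\alpha_0$ by a positive invariant function, we may assume that it equals $dt+r^2d\psi$ near both orbits. We perform the surgeries in these coordinates.

On the collar of each new solid torus the form is $h_1(r)\,d\varphi+h_2(r)\,d\theta$, and the contact condition is $h_1'h_2-h_1h_2'>0$. This says that the plane curve $(h_1,h_2)$ turns about the origin in a fixed direction. We continue the curve down to $r=0$, keeping this property and adding a turn if necessary, so that it equals $(r^2,1)$ for small $r$. The result is a smooth invariant contact form $\alpha$ on $M_2$.

Next we adapt a metric to $\alpha$, as in \cite{CH}. Orient $\ker\alpha$ by $d\alpha$, and let $J$ be the rotation of $\ker\alpha$ by a right angle for some invariant metric. Extend $J$ by zero on the Reeb field. The metric $g=\alpha^2+d\alpha(\cdot,J\cdot)$ is invariant and satisfies $\ast d\alpha=\alpha$.

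The eigenvalue $1$ need not be simple, so we perturb $g$. Let $B(\omega,\omega)=|\omega^\perp|^2\ast1$, where $\omega^\perp$ is the component of $\omega$ orthogonal to $d\alpha$. Since $B(d\alpha,\cdot)=0$, the form $\alpha$ is an eigenform with eigenvalue $1$ for every $g_s$. On the eigenspace of $g$ with eigenvalue $1$, the quadratic form $\int B(\omega,\omega)$ is nonnegative. By Lemma \ref{le:multiple}, its kernel is spanned by $d\alpha$. By \eqref{eq:variation}, all the other branches issuing from $1$ have positive derivative. Hence $1$ is a simple eigenvalue of $g_s$ for small $s>0$.

Fix such an $s$. By elliptic perturbation theory, every metric sufficiently close to $g_s$ has an eigenform which is uniformly close to $\alpha$. This eigenform has no zeros.
\end{proof}

\subsection{Proof of Theorem \ref{th:hyp}.}
Here $V=0$, and a finite group takes over the role of the circle. We use the construction of hyperbolic manifolds by coloring faces, as in \cite{V}.

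Let $L$ be the L\"obell polyhedron whose top and bottom faces are $7m$-gons, separated by two rings of $7m$ pentagons each. It is realized as a compact right-angled polyhedron in $\mathbb H^3$ \cite{V}. The group $W$ generated by the reflections $s_A$ in its faces $A$ acts on $\mathbb H^3$ with fundamental domain $L$. Its defining relations say that the $s_A$ are involutions which commute for adjacent faces.

Let $\zeta$ generate the multiplicative group of the field $\F_8$. We color the faces by elements of $\F_8$ as follows. The top and bottom faces get the color $0$. The $i$-th pentagon of the upper ring, in cyclic order, gets the color $\zeta^i$. Each pentagon of the lower ring has only five neighbors, so we can color these one at a time so that adjacent faces always have different colors.

Denote the coloring by $\kappa$. The assignment $s_A\mapsto(1,\kappa(A))$ defines a surjective homomorphism $W\to\F_2\times\F_8$. The three faces at a vertex have distinct colors, so their images are linearly independent over $\F_2$. The kernel therefore acts freely on $\mathbb H^3$. It preserves the orientation, because of the first coordinate. The quotient by the kernel is a closed oriented hyperbolic manifold $M$, and
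\[
  G=\{0\}\times\F_8\cong(\Z/2)^3
\]
acts on $M$ by orientation preserving isometries.

Consider the vertex of the top face which lies on the pentagons numbered $i$ and $i+1$, and let $p_i\in M$ be a point over it. The stabilizer of $p_i$ in $G$ is the subgroup
\[
  G_i=\{0,\ \zeta^i,\ \zeta^{i+1},\ \zeta^i+\zeta^{i+1}\}=\zeta^iG_0 .
\]
Its nontrivial elements act on $T_{p_i}M$ as half-turns about three orthogonal lines. Hence $G_i$ fixes no nonzero covector at $p_i$.

Multiplication by $\zeta$ has order $7$ and permutes the seven subgroups of index two in $\F_8$. It preserves none of them, since each has only three nonzero elements. So it permutes them transitively. Consequently, for every character $\chi$ of $G$, at least $m$ of the $7m$ indices $i$ satisfy $G_i\subset\ker\chi$. Any 1-form in the sector of $\chi$ vanishes at the corresponding points $p_i$.

By Proposition \ref{pr:generic}, for a residual set of $G$-invariant metrics every eigenform lies in one sector, and so has at least $m$ zeros. This set is dense among the $G$-invariant metrics, which include $g_0$.

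Finally, choose a point of $M$ with trivial stabilizer, and attach a copy of $N$ at each of the eight points of its orbit. The action of $G$ extends by permuting these copies, and it is unchanged near the points $p_i$. The same argument applies to the connected sum. \qed

\section{Conclusions.}\label{sec:concl}
Contact eigenforms need not exist for a given metric, and when they exist they need not include a tight one. Our metrics are generic only within a symmetric class. A zero which is nondegenerate survives a small change of the metric, but the permitted size of the change depends on the eigenform. So the following is not decided here.

\begin{problem}
Is there a nonempty open set of metrics, on some closed 3-manifold, none of which has a contact eigenform?
\end{problem}

The method also depends on the topology. Lemma \ref{le:ot} uses a non-orientable orbit surface, and a simply connected manifold has none.

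\begin{problem}
Does every Riemannian metric on $S^3$ have a contact eigenform? Does it have a tight one?
\end{problem}

For the hyperbolic metric $g_0$ of Theorem \ref{th:hyp} itself, our argument shows that every eigenspace has a basis of forms with zeros. It does not exclude a contact eigenform which mixes several sectors.

\begin{problem}
Is there a closed manifold of constant curvature $-1$ on which every eigenform vanishes somewhere?
\end{problem}

\end{document}
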